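# Identification and Minimax Inference with Dependent Instruments and Many Weak, Invalid Interaction Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions among genetic instruments can identify a causal effect when no single instrument is valid. Existing theory requires independent instruments and valid interactions, and hidden population structure or nonlinear pleiotropy can violate these requirements. We show that such violations leave a $p\times p$ matrix of interaction moments with low rank. We therefore require only that this matrix have rank at most $K$. The causal effect is identified when the first-stage matrix has rank above $2K$, and this threshold is exact. Our main result is that, for fixed $K$, the relaxation costs nothing in rate. Under one second-moment bound, we construct a confidence set with finite-sample coverage and radius of order $1/(\sqrt n\,h)+p/(nh^2)$. Here $h$ is the distance from the unknown first-stage matrix to the matrices of rank at most $2K$. No estimator improves on this rate, even when all instruments are independent and valid. Consistent estimation is thus possible exactly when $nh^2/p\to\infty$, which permits $o(n^2)$ interaction moments, all of them invalid. The method does not estimate the confounding structure. It rests on a dimension-free variance bound for the determinant of a Poisson sum of rank-one matrices.

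## 1 Introduction

Mendelian randomization uses genetic variants as instrumental variables (IVs) for an exposure. The variants are typically weak, and any of them may reach the outcome by other routes. One response is to assume that most variants are valid (Kang et al., 2016). Zhang, Yao, Liu and Sun (2025) proposed another, called MAGIC. If the variants are mutually independent and their direct effects are linear, then centered products of variants are valid IVs even when no variant is. Building on Newey and Windmeijer (2009), they proved asymptotic normality with $r$ such products when $r^3/n\to0$. They left dependent instruments as an open problem. Related work covers general nuisance functions (Wang et al., 2025) and censored outcomes (Bu et al., 2026), and also requires the moments to be valid.

Two obstacles stand in the way of this approach. The first is that the causes of dependence also invalidate the interactions. Hidden ancestry makes variants dependent and confounds their products, and linkage disequilibrium (LD) with untyped variants creates spurious interactions (de los Campos et al., 2019). The second is that variants which interact in the exposure may also interact in the outcome. Violations that lie in a known linear space can be projected out (Guo and Bühlmann, 2022), and interactions remain useful if a given number of instruments are valid (Sun et al., 2023). Neither device applies when every variant and every product is contaminated in an unknown way.

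Our starting point is that these mechanisms share an algebraic form. Split the genome into two blocks and arrange the cross-block interaction moments in a matrix. Under latent populations, admixture, hidden Markov LD or a few pleiotropic pathways, this matrix is nonzero at the true effect, but its rank is small. The paper makes three contributions.

First, we show that a rank bound identifies the causal effect, and we find the exact relevance condition. The model allows arbitrary dependence and arbitrary direct effects within each block, together with structured dependence and interactions across blocks.

Second, we construct a confidence set that is valid for every sample size, every number of moments and every strength of identification. The set is never told the strength, and its radius adapts to it. The number of moments may far exceed the sample size.

Third, we show that this radius is minimax rate optimal for each fixed rank bound. It equals the best rate available with independent, valid instruments. The constant grows polynomially in the rank bound, and some polynomial growth is necessary.

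The closest statistical work concerns panels with interactive fixed effects (Bai, 2009; Moon and Weidner, 2015), including versions with instruments (Moon et al., 2018) and with weak factors (Zhu, 2019; Armstrong et al., 2022). Our relevance condition is the analogue of the noncollinearity condition used there. In panels the regressor matrix is observed, and the analysis controls the spectral norm of the noise. Here the corresponding matrix is an unknown first stage, all of whose singular values may lie far below the spectral norm of its estimation error. Standard rank tests (see Chen and Fang, 2019) keep the dimension fixed. For valid instruments, the threshold $\sqrt r$ for the concentration parameter is due to Mikusheva and Sun (2022).

We borrow three ideas. Expected determinants of sums of rank-one matrices are central in Marcus et al. (2015), and Dereziński et al. (2020) use Poisson sampling to make such determinants unbiased. Bordenave et al. (2022) control spectra through second moments of the characteristic polynomial. Chen et al. (2021) show that asymmetric noise removes eigenvalue bias.

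Section 2 gives the model and the identification result. Section 3 constructs the procedure, Section 4 states its properties, and Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2 Constructive Identification

### 2.1 Data Structure and Notation

We observe $n$ independent copies of $(Y,D,\phi,\psi)$, where $Y$ is the outcome and $D$ the exposure. The variants $Z=(Z^{(1)},Z^{(2)})$ are split into two blocks, such as two sets of chromosomes. The vectors $\phi=\phi(Z^{(1)})$ and $\psi=\psi(Z^{(2)})$ in $\mathbb R^p$ are fixed features of the blocks. They may be standardized genotypes or within-block products of any order. Variants that do not enter the features need not be observed.

The $r=p^2$ interaction moments and the first stage form the matrices
$$M(b)=\mathbb E\{\phi\psi^\top(Y-bD)\},\qquad A=\mathbb E(\phi\psi^\top D).$$
The causal effect $\beta$ lies in a known compact set, which we scale to $\mathcal B=[-1,1]$. Note that $M(b)=M(\beta)+(\beta-b)A$.

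We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\|\cdot\|_*$ for the nuclear norm. Singular values are $s_1\ge s_2\ge\cdots$, and $\mathrm i$ is the imaginary unit.

### 2.2 A Model with Dependent Instruments and Invalid Interactions

With centered genotypes as features, the assumptions of Zhang et al. (2025) give $M(\beta)=0$. We assume less.

**Assumption 1 (Low-Rank Invalidity).** $\operatorname{rank}M(\beta)\le K$ for a known integer $K\ge0$.

The singular vectors and nonzero singular values of $M(\beta)$ are unknown, and $K$ is only an upper bound. To see when the assumption holds, suppose the exposure has a constant effect $\beta$, so that $Y-\beta D$ is the potential outcome at zero exposure.

**Proposition 1 (Sources of Low Rank).** *Let $Z^{(1)}$ and $Z^{(2)}$ be independent given an unobserved variable $U$, and let*
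$$\mathbb E(Y-\beta D\mid Z,U)=f(Z^{(1)},U)+g(Z^{(2)},U)+\sum_{l=1}^J f_l(Z^{(1)},U)\,g_l(Z^{(2)},U),\tag{1}$$
*where the features and the unknown functions have finite fourth moments.*

*(a) If $U$ takes $G$ values, then $\operatorname{rank}M(\beta)\le G(J+2)$.*

*(b) If $J=0$ and each of $\mathbb E(\phi\mid U)$ and $\mathbb E(\psi\mid U)$ stays in a subspace of dimension $d$, then $\operatorname{rank}M(\beta)\le 2d$.*

Part (a) covers $G$ hidden subpopulations. It also covers hidden Markov models of LD (Scheet and Stephens, 2006), with $U$ the hidden state at the point of the split. With genotype features, part (b) covers admixture of $d$ ancestral populations (Pritchard et al., 2000). In neither case must $U$ be recoverable from $Z$.

The last term of (1) describes nonlinear pleiotropy. A polynomial of degree $q$ in $d$ unknown additive genetic scores has $J\le\binom{d+q}{q}$. The exponential of one score has $J=1$.

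#### Example: Two Hidden Subpopulations

Let $U$ take two values, with mean zero and variance one. Suppose $\mathbb E(\phi\mid U)=U\ell_1$, $\mathbb E(\psi\mid U)=U\ell_2$ and $\mathbb E(Y-\beta D\mid Z,U)=\gamma U$ with $\gamma\neq0$. Then
$$M(\beta)=\gamma\,\mathbb E(U^3)\,\ell_1\ell_2^\top .$$
If the subpopulations differ in size and in every allele frequency, all $p^2$ interaction moments are invalid. Nevertheless, every $2\times2$ minor of $M(\beta)$ vanishes.

### 2.3 Identification via the Rank of the Interaction Matrix

**Theorem 1 (Identification).** *(a) Under Assumption 1, if $\operatorname{rank}A>2K$, then $\beta$ is the only $b$ with $\operatorname{rank}M(b)\le K$.*

*(b) For every matrix $A$ of rank at most $2K$, there is a distribution with independent instruments and first stage $A$ for which Assumption 1 and model (1), with $J=K$, hold at both $\beta=0$ and $\beta=1$.*

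For diagonal matrices, this is the majority rule of Kang et al. (2016). For $K=0$, it is the relevance condition of Zhang et al. (2025). The theorem suggests measuring identification strength by
$$h=\Big\{\sum_{j>2K}s_j(A)^2\Big\}^{1/2}.$$
For independent standardized variants, $h^2$ is the exposure variance explained by cross-block interactions after their best rank-$2K$ approximation is removed.

## 3 Estimation under Many Weak and Invalid Moments

We use one regularity condition.

**Assumption 2 (Second Moments).** For a known $\sigma>0$ and every $X\in\mathbb R^{p\times p}$,
$$\mathbb E\{(\phi^\top X\psi)^2(Y^2+D^2)\}\le\sigma^2\|X\|_F^2 .$$

This is the usual upper bound on the eigenvalues of the second-moment matrix of the moment functions. No lower bound, homoskedasticity or tail condition is needed. In the setting of Proposition 1, it holds with $\sigma^2=c_0c_1^2$ if $\mathbb E(Y^2+D^2\mid Z,U)\le c_0$ and both $\mathbb E(\phi\phi^\top\mid U)$ and $\mathbb E(\psi\psi^\top\mid U)$ are bounded by $c_1I$. For features normalized so that $\mathbb E\phi\phi^\top=\mathbb E\psi\psi^\top=I$, and subpopulations of probability at least $q_0$, one may take $c_1=1/q_0$ however strong the LD or stratification.

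### 3.1 A Soft Rank Functional

For a square matrix $S$ and $y>0$, put $F_S(z)=\det(I+zS)$ and
$$R(S;y)=\operatorname{tr}\{\mathrm iyS(I+\mathrm iyS)^{-1}\}=\frac{zF_S'(z)}{F_S(z)}\Big|_{z=\mathrm iy}.$$
If $S$ is real symmetric with eigenvalues $x_j$, then
$$R(S;y)=\sum_j\frac{y^2x_j^2}{1+y^2x_j^2}+\mathrm i\sum_j\frac{yx_j}{1+y^2x_j^2},\qquad |R(S;y)|\le\operatorname{rank}S.\tag{2}$$
The real part counts large eigenvalues. The imaginary part adds up small ones, so it detects a weak signal spread over many directions. No eigenvalue contributes more than one in modulus, so the size of the violation does not matter.

### 3.2 A Variance Bound for Determinants

Substituting a symmetric estimate into (2) would count the eigenvalues of the noise. Instead we use an asymmetric estimate and the fact that each observation contributes a matrix of rank one.

**Lemma 1 (Determinant Bound).** *Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. complex $d\times d$ matrices of rank at most one, and let $N\sim\mathrm{Poisson}(\Lambda)$ be independent of them. Suppose that for some weights $v_j\ge0$ and all complex $T$,*
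$$\mathbb E|\operatorname{tr}(T\xi)|^2\le\gamma^2\sum_{j,l}v_jv_l|T_{jl}|^2 .$$
*Let $H$ be a fixed matrix such that $G=(H+\mathbb E\xi)^{-1}$ exists and $u=\gamma^2\|v\|^2\|G\|^2/\Lambda<1$. Then*
$$\mathbb E\left|\frac{\det(H+\Lambda^{-1}\sum_{i\le N}\xi_i)}{\det(H+\mathbb E\xi)}-1\right|^2\le\frac u{1-u}.$$

The bound concerns relative error, and it involves neither $d$ nor the spectral norm of the noise.

### 3.3 The Confidence Set and the Estimator

Fix $\alpha\in(0,1)$, and write $k=2K+1$ and $m=\lfloor n/2\rfloor$.

**Step 1: weights.** From the first $m$ observations, compute the singular value decomposition
$$\hat A=m^{-1}\sum_{i\le m}\phi_i\psi_i^\top D_i=\hat P\operatorname{diag}(\hat a)\hat Q^\top,$$
and set
$$\hat h=\Big(\sum_{j>2K}\hat a_j^2\Big)^{1/2},\qquad w_j=\min(\hat a_j,\hat h),\qquad \nu=\frac{\sigma\|w\|}{\sqrt n}.$$
For $X\in\mathbb R^{p\times p}$, define
$$\mathcal W(X)=\operatorname{diag}(w)^{1/2}\hat P^\top X\hat Q\operatorname{diag}(w)^{1/2},$$
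$$S_1[X]=\mathcal W(X)+\mathcal W(X)^\top,\qquad S_2[X]=\begin{pmatrix}0&\mathcal W(X)\\ \mathcal W(X)^\top&0\end{pmatrix}.$$
Both $S_1[X]$ and $S_2[X]$ are symmetric, with rank at most $2\operatorname{rank}X$.

**Step 2: asymmetric estimates.** Draw $N\sim\mathrm{Poisson}(n/4)$. Assign the next $N$ observations to groups $I_1$ and $I_2$ by fair coin flips. For $g=1,2$, let
$$\hat X_g(b)=\frac8n\sum_{i\in I_g}\mathcal W(\phi_i\psi_i^\top)(Y_i-bD_i).$$
Estimate $S_1[M(b)]$ and $S_2[M(b)]$ by
$$\hat S_1(b)=\hat X_1(b)+\hat X_2(b)^\top,\qquad \hat S_2(b)=\begin{pmatrix}0&\hat X_1(b)\\ \hat X_2(b)^\top&0\end{pmatrix}.$$

**Step 3: test inversion.** Let $y_0=\sqrt\alpha/(320\nu)$ and $\mathcal Y=\{2^{-l}y_0:l\ge0\}$. Define
$$\mathcal C=\Big\{b\in\mathcal B:\ y\,|F'_{\hat S_s(b)}(\mathrm iy)|\le k\,|F_{\hat S_s(b)}(\mathrm iy)|\ \text{ for }s=1,2\text{ and all }y\in\mathcal Y\Big\}.$$
If $w=0$ or $N>n-m$, set $\mathcal C=\mathcal B$. The set $\mathcal C$ is closed. Let $\hat\beta=\min\mathcal C$, with $\hat\beta=0$ if $\mathcal C$ is empty.

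Thus $b$ is rejected when an estimated soft rank exceeds $2K+1$ in modulus. Testing one $b$ requires the eigenvalues of two matrices. Only finitely many $y$ matter, because the inequality is automatic once $y\|\hat S_s(b)\|_*\le1/2$.

## 4 Theoretical Properties

### 4.1 Coverage and Rate

Define
$$\rho=\rho(h)=\frac{\sigma}{\sqrt n\,h}+\frac{\sigma^2p}{nh^2}.$$

**Theorem 2 (Finite-Sample Inference).** *There is a universal constant $C_0$ such that, under Assumptions 1 and 2, for all $n\ge2$, $p\ge1$, $K\ge0$ and $\alpha\in(0,1)$:*

*(a) $\mathbb P(\beta\in\mathcal C)\ge1-\alpha$.*

*(b) If $h>0$, then with probability at least $1-\alpha$, every $b\in\mathcal C$ satisfies*
$$|b-\beta|\le C_0(2K+1)^3\rho/\alpha .$$

*Hence $\hat\beta$ satisfies this bound with probability at least $1-2\alpha$. The conclusions remain true if $M(\beta)$ is only within Frobenius distance $\sigma/\sqrt n$ of a matrix of rank at most $K$.*

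In terms of the concentration parameter $\kappa^2=nh^2/\sigma^2$, we have $\rho=1/\kappa+\sqrt r/\kappa^2$. This is the familiar order of the standard error with $r$ weak but valid moments. The theorem needs no restriction on $r/n$ or $r/\kappa^2$, no spectral gap, and no lower bound on the strength of the confounding factors.

For instance, let $A$ have equal singular values, with $\sigma=1$ and $p\ll nh^2\ll p^2$. Every singular value of $A$ is then far below the typical spectral noise level $\sqrt{p/n}$, yet $\hat\beta$ is consistent for fixed $K$.

### 4.2 Minimax Optimality

Rescaling $(Y,D)$ lets us fix $\sigma=5$. Let $\mathcal P(K,h_0)$ be the class of pairs (distribution, $\beta$) that satisfy Assumptions 1 and 2 with $h\ge h_0>0$.

**Theorem 3 (Lower Bounds).** *There are universal constants $c,C_1>0$ such that the following hold for every estimator $\tilde\beta$ whenever $p\ge C_1(K+1)$.*

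*(a) If $h_0\le1/3$, then*
$$\sup_{\mathcal P(K,h_0)}\mathbb P\big[|\tilde\beta-\beta|\ge c\min\{1,\rho(h_0)\}\big]\ge1/4 .$$
*This remains true when the supremum is restricted to independent, valid binary instruments with homoskedastic Gaussian errors.*

*(b) If $K\ge1$ and $h_0\le1/(3\sqrt K)$, then*
$$\sup_{\mathcal P(K,h_0)}\mathbb P\big[|\tilde\beta-\beta|\ge c\min\{1,\sqrt K/(\sqrt n\,h_0)\}\big]\ge1/4 .$$

Part (a) is a benchmark in the spirit of Mikusheva and Sun (2022). Together with Theorem 2, it gives the main conclusion. *For fixed $K$, in the range covered by part (a), the minimax rate is $\min\{1,\rho(h_0)\}$, with or without dependence and invalidity of rank $K$. Uniformly consistent estimation is possible if and only if $nh_0^2/p\to\infty$.* For sufficiency, let $\alpha$ decrease slowly to zero. Part (b) shows that the constant in Theorem 2 must grow with $K$.

### 4.3 A Specification Test

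By Theorem 2(a), rejecting the model when $\mathcal C$ is empty gives a finite-sample test of level $\alpha$. It plays the role of an overidentification test, with the rank bound as the null hypothesis.

## 5 Discussion

Interaction-based identification does not require independent instruments or valid interactions. It suffices that the interactions in the exposure have more than twice the rank of the violation. For a fixed rank bound, this robustness leaves the optimal rate unchanged once strength is measured by $h$.

The results have limits. The effect is assumed constant, and upper bounds $K$ and $\sigma$ must be supplied. If the exposure has only low-rank interactions, Theorem 1(b) shows that the model does not guarantee identification. Our bounds place the exponent of $K$ between $1/2$ and $3$ and do not determine it. Finally, optimality concerns rates. The numerical constants are conservative, and we report no simulations or data analysis. Sharper calibration would be needed for routine use.

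## Supplementary Material

### S1 Proofs of Proposition 1 and Theorem 1

By conditional independence,
$$M(\beta)=\mathbb E\Big\{\mathbb E(\phi f\mid U)\mathbb E(\psi\mid U)^\top+\mathbb E(\phi\mid U)\mathbb E(\psi g\mid U)^\top+\sum_l\mathbb E(\phi f_l\mid U)\mathbb E(\psi g_l\mid U)^\top\Big\}.$$
In case (a), this is a sum of $G(J+2)$ matrices of rank at most one. In case (b), the expectation of the first term has row space of dimension at most $d$. That of the second has column space of dimension at most $d$. This proves Proposition 1.

If $b\ne\beta$ and $\operatorname{rank}M(b)\le K$, then $A=\{M(b)-M(\beta)\}/(\beta-b)$ has rank at most $2K$. This proves Theorem 1(a).

For (b), write $A=A_1+A_2$ with both ranks at most $K$. Let $\phi,\psi$ have independent uniform $\pm1$ entries. Put $D=\phi^\top A\psi+e_1$ and $Y=\phi^\top A_1\psi+e_2$, with independent standard normal errors. Then $\mathbb E(Y\mid Z)=\phi^\top A_1\psi$ and $\mathbb E(Y-D\mid Z)=-\phi^\top A_2\psi$. Each is a sum of $K$ products, and $M(0)=A_1$, $M(1)=-A_2$. ∎

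### S2 Proof of Lemma 1

We use the Fock space isometry (Last and Penrose, 2011, Theorem 1.1). If $\Phi$ is a square-integrable function of a Poisson process with intensity measure $\mu$, then
$$\operatorname{Var}\Phi=\sum_{j\ge1}\frac1{j!}\int|\mathbb E\,\mathsf D_{x_1}\cdots\mathsf D_{x_j}\Phi|^2\,d\mu^{\otimes j},$$
where $\mathsf D_x\Phi$ is the change in $\Phi$ when a point is added at $x$. The complex case follows by taking real and imaginary parts. Here $\mu$ is $\Lambda$ times the law of $\xi$, and $\Phi=\det(H+\Lambda^{-1}\sum_{i\le N}\xi_i)$.

The determinant is affine along every rank-one direction. Writing $\partial_\xi$ for the directional derivative, we therefore have
$$\Phi=\sum_{j=0}^d\Lambda^{-j}\sum_{i_1<\dots<i_j\le N}\partial_{\xi_{i_1}}\cdots\partial_{\xi_{i_j}}\det(H).$$
Each summand is multilinear in independent square-integrable matrices, and $N$ has all moments. So $\Phi$ is square integrable. Since $\mathbb E\binom Nj=\Lambda^j/j!$, Taylor's formula gives $\mathbb E\Phi=\det(H+\mathbb E\xi)$ for every $H$.

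Taking finite differences of this identity in rank-one directions $x_1,\dots,x_j$ gives
$$\mathbb E\,\mathsf D_{x_1}\cdots\mathsf D_{x_j}\Phi=\Lambda^{-j}\partial_{x_1}\cdots\partial_{x_j}\det(H+\mathbb E\xi).$$
By Jacobi's formula, the derivative on the right equals
$$\det(H+\mathbb E\xi)\sum_{i_1,l_1,\dots,i_j,l_j}\det\big[(G_{l_ai_b})_{a,b\le j}\big]\prod_{a\le j}(x_a)_{i_al_a}.$$

Let $G_v=\operatorname{diag}(v)^{1/2}G\operatorname{diag}(v)^{1/2}$, and take $x_1,\dots,x_j$ to be independent copies of $\xi$. Apply the assumed moment bound to one copy at a time. The second moment of the last sum is then at most
$$\gamma^{2j}(j!)^2\sum_{|\mathcal I|=|\mathcal L|=j}|\det G_v[\mathcal L,\mathcal I]|^2\le\gamma^{2j}\,j!\,\|G_v\|_F^{2j}.$$
The inequality holds because, by Cauchy–Binet, the sum of squared minors is the $j$th elementary symmetric polynomial in the squared singular values of $G_v$. Also,
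$$\|G_v\|_F^2\le\tfrac12\sum_{j,l}(v_j^2+v_l^2)|G_{jl}|^2\le\|v\|^2\|G\|^2 .$$
The isometry now gives $\operatorname{Var}\Phi\le|\mathbb E\Phi|^2\sum_{j\ge1}u^j$. ∎

### S3 Uniform Accuracy of the Soft Rank

Below, $C$ denotes universal constants that do not depend on $C_0$. Write $A=A_{\rm top}+A_{\rm tail}$, where $A_{\rm top}$ keeps the $2K$ leading terms of the singular value decomposition. Then $\|A_{\rm tail}\|_F=h$.

Extend the second subsample to an infinite i.i.d. sequence, so that Step 2 is defined for every $N$. This changes nothing on the event $N\le n-m$.

Condition on the first subsample and suppose $w\neq0$. Fix $s\in\{1,2\}$ and $0<y\le y_0$. Call $b$ *accurate* if $F_{\hat S_s(b)}(\mathrm iy)\ne0$ and
$$|R(\hat S_s(b);y)-R(S_s[M(b)];y)|\le1/2 .$$

**Lemma 2.** *Under Assumption 2:*

*(a) Each $b\in\mathcal B$ is inaccurate with probability at most $36000\,y^2\nu^2$.*

*(b) An interval $\mathcal I\subset\mathcal B$ contains an inaccurate point with probability at most*
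$$Ck\,\big(1+|\mathcal I|\,y\,\|S_s[A_{\rm tail}]\|\big)\,y^2\nu^2 .$$

*Proof.* Write $S_{\rm top}=S_s[A_{\rm top}]$ and $S_{\rm tail}=S_s[A_{\rm tail}]$. For complex $\zeta$ and real $\lambda$, define
$$\hat S(\zeta,\lambda)=\hat S_s(\zeta)+(\zeta-\lambda)S_{\rm top}.$$
Its mean is $S(\zeta,\lambda)=S_s[M(0)]-\zeta S_{\rm tail}-\lambda S_{\rm top}$. At $\zeta=\lambda=b$, these are $\hat S_s(b)$ and $S_s[M(b)]$. Put
$$\Delta(z,\zeta,\lambda)=\frac{\det\{I+z\hat S(\zeta,\lambda)\}}{\det\{I+zS(\zeta,\lambda)\}}-1 .$$

Fix $b_0\in\mathcal B$ and let $\varrho=\min\{1,1/(6y\|S_{\rm tail}\|)\}$. Consider the bidisc $|z-\mathrm iy|\le y/2$, $|\zeta-b_0|\le\varrho$. There, $|1+zx|\ge\operatorname{Im}z/|z|\ge\sqrt3/2$ for all real $x$. The imaginary part of $\zeta$ perturbs $I+zS(\zeta,\lambda)$ by at most $(3y/2)\varrho\|S_{\rm tail}\|\le1/4$ in norm. Hence
$$\|\{I+zS(\zeta,\lambda)\}^{-1}\|\le2\quad\text{for every real }\lambda .$$

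The matrix $z\hat S_s(\zeta)$ is a Poisson sum as in Lemma 1, with $\Lambda=n/4$. We have $|Y-\zeta D|^2\le5(Y^2+D^2)$. So Assumption 2 gives the moment bound of Lemma 1 with

- $v=w$ and $\gamma^2=20\sigma^2|z|^2$ when $s=1$;
- $v=(w,w)$ and $\gamma^2=10\sigma^2|z|^2$ when $s=2$.

In both cases $u\le720y^2\nu^2<1/2$. Lemma 1, with $H=I+z(\zeta-\lambda)S_{\rm top}$, gives
$$\mathbb E|\Delta(z,\zeta,\lambda)|^2\le1440\,y^2\nu^2 .\tag{3}$$

Let $\mathcal J(b)^2$ be the average of $|\Delta(z,b,b)|^2$ over the circle $|z-\mathrm iy|=y/2$. By Parseval's identity, $|\Delta|\le\mathcal J(b)$ and $y|\partial_z\Delta|\le2\mathcal J(b)$ at $z=\mathrm iy$. The error in $R$ equals $\mathrm iy\,\partial_z\Delta/(1+\Delta)$. So $b$ is accurate whenever $\mathcal J(b)\le1/5$, and part (a) follows from (3) and Markov's inequality.

For part (b), fix $(z,\zeta)$. The difference $\Gamma(\lambda)$ of the two determinants is a random polynomial in $\lambda$ of degree at most $\operatorname{rank}S_{\rm top}\le4K$. Expand its coefficients in an $L^2$-orthonormal basis $\eta_1,\dots,\eta_t$ of their span, where $t\le4K+1$. Cauchy–Schwarz gives, almost surely and for all $\lambda$ at once,
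$$|\Gamma(\lambda)|^2\le\mathbb E|\Gamma(\lambda)|^2\sum_j|\eta_j|^2 .$$
By (3), $\Delta^*(z,\zeta)=\sup_{\lambda\in\mathbb R}|\Delta(z,\zeta,\lambda)|$ therefore satisfies $\mathbb E(\Delta^*)^2\le1440(4K+1)y^2\nu^2$.

For each $\lambda$, $\Delta$ is holomorphic on a neighborhood of the bidisc. For real $b$ with $|b-b_0|\le\varrho/2$, Cauchy's formula bounds $|\Delta(z,b,b)|$ by twice the average of $\Delta^*(z,\cdot)$ over $|\zeta-b_0|=\varrho$. Hence
$$\mathbb E\sup_{|b-b_0|\le\varrho/2}\mathcal J(b)^2\le Cky^2\nu^2 .$$
Cover $\mathcal I$ by at most $1+|\mathcal I|/\varrho$ such intervals and apply Markov's inequality. ∎

### S4 Proof of Theorem 2

We prove the version in which $\|M(\beta)-L\|_F\le\sigma/\sqrt n$ for some $L$ of rank at most $K$. Write $t=\beta-b$ and
$$R_s^\circ(b;y)=R(S_s[L+tA];y).$$

For real symmetric $S$, we have $R(S;y)=\operatorname{tr}\{I-(I+\mathrm iyS)^{-1}\}$, and the inverse has norm at most one. The resolvent identity then gives, for real symmetric $S$ and $S'$,
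$$|R(S;y)-R(S';y)|\le\min\{y\|S-S'\|_*,\ 2\operatorname{rank}(S-S')\}.\tag{4}$$
Hölder's inequality for Schatten norms gives $\|\mathcal W(X)\|_*\le\|w\|\|X\|_F$. So replacing $M(\beta)$ by $L$ changes $R$ by at most $2y\nu<1/8$. At an accurate point, therefore,
$$|R(\hat S_s(b);y)-R_s^\circ(b;y)|\le5/8.\tag{5}$$

**Part (a).** By (2), $|R^\circ_s(\beta;y)|\le2K$. By (5), $\beta\in\mathcal C$ if $\beta$ is accurate for both $s$ and all $y\in\mathcal Y$. By Lemma 2(a), this fails with probability at most $2\cdot\frac43\cdot36000\,y_0^2\nu^2\le\alpha$. Coverage is automatic if $w=0$ or $N>n-m$.

**Part (b).** Put
$$T_0=\frac{C_0k^3\rho}\alpha,\qquad a=s_k(A),\qquad\varepsilon=\frac1{46\sqrt k},\qquad\tau^2=\frac{72\sigma^2p}{n\alpha}.$$
If $T_0\ge2$, there is nothing to prove, so assume $T_0<2$. Since $\tau^2/h^2\le72\rho/\alpha$, a large enough $C_0$ ensures
$$\tau\sqrt k\le\varepsilon h/16.\tag{6}$$
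Assumption 2 implies $h\le\|A\|_F\le\sigma$, so $n^{-1/2}\le\rho<2\alpha/C_0$. Chebyshev's inequality gives $\mathbb P(N>n-m)\le4/n\le\alpha/4$.

*Step 1: the first subsample.* Let $E=\hat A-A$. Let $P_0,Q_0$ contain the $k$ leading left and right singular vectors of $A$, and let $\Sigma_0$ be the diagonal matrix of the corresponding singular values.

Since $m\ge n/3$, we have $\mathbb E\langle X,E\rangle^2\le3\sigma^2\|X\|_F^2/n$ for fixed $X$. Summing over entries, $\mathbb E\|EX\|_F^2$ and $\mathbb E\|E^\top X\|_F^2$ are at most $3\sigma^2p\|X\|_F^2/n$. By Markov's inequality, with probability at least $1-\alpha/4$ all six of the following hold:
$$\begin{gathered}\|E\|_F\le\tau\sqrt p,\qquad \|EQ_0\|_F,\ \|E^\top P_0\|_F\le\tau\sqrt k,\\ \|EA_{\rm tail}^\top\|_F,\ \|E^\top A_{\rm tail}\|_F,\ |\langle E,A_{\rm tail}\rangle|\le\tau h .\end{gathered}$$
Fix a first subsample in this event.

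We have $\|w\|^2\le k\hat h^2$ and $\hat h\le\|\hat A-A_{\rm top}\|_F\le h+\tau\sqrt p$. Hence
$$\nu/h^2\le9\sqrt{k/\alpha}\;\rho.\tag{7}$$
Since $A_{\rm top}A_{\rm tail}^\top=0$ and $A_{\rm top}^\top A_{\rm tail}=0$, both $\|\hat AA_{\rm tail}^\top\|_F$ and $\|\hat A^\top A_{\rm tail}\|_F$ are at most $(a+\tau)h$. Using $w_jw_l\le(\hat a_j^2+\hat a_l^2)/2$, we obtain
$$\|\mathcal W(A_{\rm tail})\|_F^2\le\tfrac12\big(\|\hat A^\top A_{\rm tail}\|_F^2+\|\hat AA_{\rm tail}^\top\|_F^2\big)\le(a+\tau)^2h^2.\tag{8}$$

Fix $T\ge T_0$, and consider the shell of points $b\in\mathcal B$ with $T\le|t|\le2T$. Steps 2 and 3 find an index $s$ and a number $y_*$ such that
$$|R_s^\circ(b;y)|\ge2K+7/4\quad\text{throughout the shell, for all }y\in[y_*,2y_*].\tag{9}$$

*Step 2: a diffuse first stage, $a\le\varepsilon h$.* Because $w_j=\hat a_j$ for $j>2K$, we can write
$$\hat P\operatorname{diag}(w)\hat Q^\top=(I-V)\hat A,\qquad 0\preceq V\preceq I,\quad\operatorname{rank}V\le2K .$$
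Therefore
$$\operatorname{tr}\mathcal W(A_{\rm tail})=h^2+\langle E,A_{\rm tail}\rangle-\operatorname{tr}(V\hat AA_{\rm tail}^\top)\ge h^2-\tau h-\sqrt k\,(a+\tau)h\ge h^2/2 .$$
In particular $w\ne0$. With (6) and (8), the matrix $S=S_1[A_{\rm tail}]$ has $\operatorname{tr}S\ge h^2$ and $\|S\|_F\le4\varepsilon h^2$.

Take $s=1$ and $y_*=16k/(Th^2)$. Then $q=y|t|h^2$ lies in $[16k,64k]$. For real $x$, we have $|\mathrm ix/(1+\mathrm ix)-\mathrm ix|\le x^2$. Summing over eigenvalues,
$$|R(tS;y)|\ge q-16\varepsilon^2q^2\ge q/2\ge8k .$$
The matrix $S_1[L+tA]-tS=S_1[L+tA_{\rm top}]$ has rank at most $6K$. By (4),
$$|R_1^\circ(b;y)|\ge8k-12K=4K+8,$$
which proves (9).

*Step 3: a concentrated first stage, $a>\varepsilon h$.* Let $\theta=a/16$. By (6), $\tau\sqrt k\le\theta$. Then
$$\hat h\ge\hat a_k\ge s_k(\hat AQ_0)\ge a-\theta\ge\theta .$$
So $w\neq0$, and $w_j\ge\theta$ on the index set $\mathcal K=\{j:\hat a_j>\theta\}$.

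Let $\Pi_1$ and $\Pi_2$ project onto the columns of $\hat P$ and $\hat Q$ indexed by $\mathcal K$, and write $\Pi^\perp=I-\Pi$. Since $P_0\Sigma_0=(\hat A-E)Q_0$ and $\|\Pi_1^\perp\hat A\|\le\theta$,
$$\|\Pi_1^\perp P_0\Sigma_0\|\le a/8,\qquad\|\Pi_1^\perp P_0\|\le1/8 .$$
The same bounds hold for $\Pi_2^\perp Q_0$. Now
$$P_0^\top\Pi_1A\Pi_2Q_0=\Sigma_0-P_0^\top\Pi_1^\perp P_0\Sigma_0-\Sigma_0Q_0^\top\Pi_2^\perp Q_0+P_0^\top\Pi_1^\perp A\Pi_2^\perp Q_0 .$$
The two middle terms each have norm at most $a/8$. Since $\|A-P_0\Sigma_0Q_0^\top\|\le a$, the last has norm at most $a/8+a/64$. Thus $s_k(\Pi_1A\Pi_2)\ge a/2$.

Restricting $\mathcal W(A)$ to rows and columns in $\mathcal K$ gives $s_k\{\mathcal W(A)\}\ge\theta a/2=a^2/32$. Since $\mathcal W(L)$ has rank at most $K$, Weyl's inequality yields
$$s_{K+1}\{\mathcal W(L+tA)\}\ge|t|a^2/32 .$$

Take $s=2$ and $y_*=96\sqrt k/(Ta^2)$. The eigenvalues of $S_2[X]$ are $\pm s_j\{\mathcal W(X)\}$. So at least $2K+2$ eigenvalues of $S_2[L+tA]$ have modulus at least $3\sqrt k/y$. By (2),
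$$\operatorname{Re}R^\circ_2(b;y)\ge(2K+2)\Big(1-\frac1{9k}\Big)\ge2K+\frac74 ,$$
which again proves (9).

*Step 4: summing over shells.* In both cases, (6) and (8) give
$$y_*\le\frac{Ck^{3/2}}{Th^2},\qquad Ty_*\|S_s[A_{\rm tail}]\|\le Ck .$$
By (7), $y_*\nu\le C\sqrt\alpha/C_0$. So $y_*\le y_0$ for large $C_0$, and $[y_*,2y_*]$ contains some $y\in\mathcal Y$.

By (5) and (9), every point of the shell that is accurate for this $(s,y)$ has $|R(\hat S_s(b);y)|>k$ and is rejected. The shell consists of at most two intervals of length at most $T$. By Lemma 2(b) and (7), it contains an inaccurate point with probability at most
$$Ck\cdot k\cdot\frac{k^3\nu^2}{T^2h^4}\le\frac{Ck^6\rho^2}{\alpha T^2}.$$
Summing over $T=2^jT_0$, $j\ge0$, gives $C\alpha/C_0^2\le\alpha/2$. Adding the two earlier exceptional events, each of probability at most $\alpha/4$, completes the proof. ∎

### S5 Proof of Theorem 3

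We use Le Cam's bound (Tsybakov, 2009, Chapter 2). Suppose two mixtures over the class, with $\beta=0$ and $\beta=\delta$, are within total variation distance $1/2$. Then every estimator errs by at least $\delta/2$ with probability at least $1/4$ somewhere in the class.

**Part (a).** Let $\phi,\psi$ have independent uniform $\pm1$ entries, and set
$$(D,Y)^\top=v_\beta\,\phi^\top A\psi+e,\qquad v_\beta=(1,\beta)^\top,$$
with $e\sim N(0,\Sigma)$ independent of $(\phi,\psi)$. Then $\mathbb E(Y-\beta D\mid\phi,\psi)=0$ and the first stage is $A$. Two applications of Khintchine's inequality give $\mathbb E(\phi^\top X\psi)^4\le9\|X\|_F^4$. So Assumption 2 holds with $\sigma^2=22\le25$ whenever $\|A\|_F\le1$ and $\Sigma\preceq2I$.

First take $\Sigma=I$ and $A=h_0(p-2K)^{-1/2}I$. Then $h=h_0$, and $\|A\|_F^2\le2h_0^2$ for $p\ge4K$. The Kullback–Leibler divergence between $\beta=0$ and $\beta=\delta$ is at most $n\delta^2h_0^2$. By Pinsker's inequality, Le Cam's bound applies with
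$$\delta_1=\min\{1,1/(2\sqrt nh_0)\}.$$

Next, let $g=2h_0$ and give $A$ independent $N(0,g^2/p^2)$ entries. Take $\Sigma=\Sigma_\beta=2I-g^2v_\beta v_\beta^\top$, which satisfies $\Sigma_\beta\succeq I$. Given the features, the responses are centered Gaussian with covariance
$$\Omega_\beta=2I+g^2v_\beta v_\beta^\top\otimes\Gamma\succeq I .$$
Here $\Gamma_{ii}=0$, and $\Gamma_{ij}=(\phi_i^\top\phi_j)(\psi_i^\top\psi_j)/p^2$ for $i\neq j$. Thus $\mathbb E\|\Gamma\|_F^2\le n^2/p^2$.

The symmetrized conditional divergence is
$$\tfrac12\operatorname{tr}\{(\Omega_\delta-\Omega_0)\Omega_0^{-1}(\Omega_\delta-\Omega_0)\Omega_\delta^{-1}\}\le\tfrac12\|\Omega_\delta-\Omega_0\|_F^2 .$$
For $\delta\le1$, its expectation is at most $3\delta^2g^4n^2/(2p^2)$. With
$$\delta_2=\min\{1,p/(4ng^2)\},$$
Pinsker's inequality bounds the total variation distance by $0.22$.

For a standard Gaussian $p\times p$ matrix, the spectral norm exceeds $3\sqrt p$ with probability at most $e^{-p/2}$ (Davidson and Szarek, 2001, Theorem II.13). Together with Chebyshev's inequality, this shows that for $p$ above a universal constant, with probability at least $0.9$,
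$$g^2/2\le\|A\|_F^2\le2g^2,\qquad\|A\|^2\le9g^2/p .$$
On this event $\|A\|_F\le1$. If also $p\ge72K$, then $h^2\ge g^2/2-18Kg^2/p\ge h_0^2$. Conditioning both priors on the event puts them inside the class and raises the distance to at most $0.42$.

Finally, $\max(\delta_1,\delta_2)$ is at least a universal constant times $\min\{1,\rho(h_0)\}$.

**Part (b).** Let $d=3K$ and $a=h_0/\sqrt K$, so that $da\le1$. Draw $(j,l)$ uniformly from $\{1,\dots,d\}^2$. Let $\phi$ and $\psi$ be $\sqrt d$ times the $j$th and $l$th coordinate vectors. Given $(j,l)$, let $D$ and $Y$ be independent $\pm1$ variables with means $dA_{jl}$ and $dB_{jl}$, where $A=aI_d$ and matrices are padded with zeros. Then $M(b)=B-bA$, $h=h_0$, and Assumption 2 holds.

Under the first hypothesis, $B=0$ and $\beta=0$. Under the second, split the $d$ indices into three layers of size $K$. Use two independent uniform permutations to join the layers into $K$ disjoint triangles, with adjacency matrix $\Theta$, and set $B=-\delta a\Theta$ with $\delta\le1$. Then $M(\delta)=-\delta a(I_d+\Theta)$ has rank $K$, so Assumption 1 holds with $\beta=\delta$.

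For an independent copy $\Theta'$, the $\chi^2$ divergence between the hypotheses satisfies
$$1+\chi^2=\mathbb E\big(1+\delta^2a^2\langle\Theta,\Theta'\rangle\big)^n\le\mathbb E\exp\{2n\delta^2a^2(N_1+N_2+N_3)\},$$
where $N_1,N_2,N_3$ count the common edges between the three pairs of layers. Each $N_i$ is distributed as the number of fixed points of a uniform permutation, so $\mathbb Ee^{xN_i}\le\exp(e^x-1)$ for $x\ge0$. By Hölder's inequality,
$$1+\chi^2\le\exp(e^{6n\delta^2a^2}-1).$$
Taking $\delta=\min\{1,1/(6\sqrt n\,a)\}$ gives $\chi^2\le0.2$, so the total variation distance is below $1/4$. Since $1/a=\sqrt K/h_0$, the claim follows. ∎
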